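\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[totalwidth=15cm,totalheight=22cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbb{H}^{2,n}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\la}{\langle}
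\newcommand{\ra}{\rangle}

\title[Wild maximal surfaces]{Wild maximal surfaces\\ in pseudo-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, for every $n\geq1$ and every oriented punctured surface $\Sigma$, the complete $\pi_1(\Sigma)$-equivariant maximal surfaces in $\Hn$ with finite total curvature. They are exactly those whose boundary at infinity consists of the limit set and finitely many orbits of light-like segments. We parameterise them by polystable meromorphic quadratic differentials with values in an orthogonal bundle, allowing poles of any order. If $\chi(\Sigma)<0$, we also parameterise them by maximal representations decorated with light-like polygonal lines. Tamburelli's wild anti-de Sitter structures are the case $n=1$ with poles of order at least $3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
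\tableofcontents

\section*{Introduction}
A globally hyperbolic maximal anti-de Sitter three-manifold with a closed Cauchy surface of genus at least two has two descriptions. One is its holonomy, a pair of Fuchsian representations (\cite{Mess}). The other is the conformal structure and the holomorphic quadratic differential of its maximal surface (\cite{KS}). Collier, Tholozan and Toulisse (\cite{CTT}) showed that this picture persists in the pseudo-hyperbolic space $\Hn$, of which anti-de Sitter space is the case $n=1$. There the holonomy is a maximal representation into $\SO_0(2,n+1)$, and the quadratic differential $\beta$ takes values in an orthogonal bundle $(\N,Q)$ of rank $n$. Its square $q=Q(\beta,\beta)$ is a holomorphic quartic differential.

In the presence of punctures the holonomy no longer determines the maximal surface. For $n=1$, Tamburelli treated polynomial differentials on the plane (\cite{Tpoly}) and, on surfaces of negative Euler characteristic, poles of order at most $2$ (\cite{Treg}) and of order at least $3$ (\cite{Twild}). The last case produces his \emph{wild} structures, which he parameterised both by meromorphic quadratic differentials and by pairs of crowned hyperbolic surfaces. For $n\geq2$, the results of this kind that we know concern the plane. Tamburelli and Wolf (\cite{TW}) parameterised one component of the space of light-like polygons for $n=2$. Moriani (\cite{Mor}) proved, for all $n$, that a complete maximal surface has finite total curvature if and only if it bounds a light-like polygon, and that $q$ is a polynomial of degree $k-4$ when the polygon has $k$ vertices.

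Here we treat all $n$, all pole orders and all punctured surfaces $\Sigma$ at once. Total curvature is always computed on $\Sigma$. The first result says which holomorphic objects come from maximal surfaces.

\medskip\noindent
{\bf Theorem A.} {\it A complete equivariant maximal embedding $\sigma:\tilde\Sigma\to\Hn$ has finite total curvature if and only if the ends of $\Sigma$ are conformally punctures and $q$ is meromorphic. For each such conformal structure, the normal bundle and the second fundamental form give a bijection between these embeddings, up to congruence, and polystable meromorphic data $(\N,Q,\beta)$ of rank $n$, up to isomorphism.}
\medskip

Meromorphic data are introduced in Definition \ref{def:data}. When $n=1$ and $\N$ is trivial they are just meromorphic quadratic differentials. Next we recognise finite total curvature on the boundary at infinity $L$. It contains the limit set $\Lambda$ of the holonomy, and each lift of an end of $\Sigma$ contributes a possibly empty arc of $L\setminus\Lambda$, which we call its \emph{gap}.

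\medskip\noindent
{\bf Theorem B.} {\it A complete equivariant maximal embedding has finite total curvature if and only if $L\setminus\Lambda$ is covered by finitely many orbits of light-like segments. Suppose that this holds, that the surface is not flat and that $\Sigma$ is not a plane. Then the gap at a pole of $q$ of order $m$ is empty if $m\leq3$, consists of one or two light-like segments if $m=4$, and is a bi-infinite light-like polygonal line with $m-4$ orbits of vertices if $m\geq5$.}
\medskip

Let $\W_n(\Sigma)$ be the space of pairs (holonomy, boundary at infinity) of these surfaces, up to conjugation. Put $k_i=\max(m_i-4,0)$, where $m_i$ is the order of the pole of $q$ at the $i$-th puncture. Both parameterisations of \cite{Twild} extend.

\medskip\noindent
{\bf Theorem C.} {\it
\begin{enumerate}[(1)]
\item The subspace of $\W_n(\Sigma)$ with prescribed integers $k_i\geq0$ is homeomorphic to the moduli space, over Teichm\"uller space, of polystable meromorphic data with the same $k_i$.
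\item If $\chi(\Sigma)<0$, the holonomies that occur in $\W_n(\Sigma)$ are exactly the maximal representations. The surfaces with a given holonomy are obtained by choosing, independently at each puncture, an invariant gap from the list of Section \ref{sec:holonomy}.
\end{enumerate}}

Part (2) is a version for punctured surfaces of the existence and uniqueness theorem of \cite{CTT}. It shows that wild ends cannot be avoided in higher codimension: poles of order at most $5$ suffice to realise every maximal representation, but poles of order at most $4$ do not. In part (1) we do not describe how the pieces with different $k_i$ fit together, except for $n=1$ (Corollary \ref{cor:ads}). Applied to the plane, part (1) parameterises light-like polygons in every dimension. In particular it describes the components not covered by \cite{TW}.

\medskip\noindent
{\bf Corollary D.} {\it For $k\geq5$, the moduli space of light-like $k$-gons bounding complete maximal surfaces in $\mathbb{H}^{2,2}$ has exactly $\lfloor k/2\rfloor-1$ connected components. Each is homeomorphic to a quotient of $\C^{k-5}$ by a finite group.}
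\medskip

We rely on the solution of the asymptotic Plateau problem (\cite{LTW}, \cite{SST}), on the rigidity theorems of \cite{LT}, and on wild non-abelian Hodge theory (\cite{Sim}, \cite{BB}, \cite{Moc2}), which we apply to the Higgs bundles of \cite{CTT}. The renormalisation arguments of Section \ref{sec:boundary} are modelled on \cite{LT} and \cite{Mor}, and the comparison with a flat surface along rays on \cite{DW} and \cite{Twild}. For convex projective surfaces, the relation between poles and ends was studied by Nie (\cite{Nie}).

\subsection*{Outline of the paper}
Section \ref{sec:background} collects the results that we quote. Theorem A is proved in Section \ref{sec:construction} and Theorem B in Section \ref{sec:boundary}. Theorem C and Corollary D occupy Section \ref{sec:para}.

\section{Background material}\label{sec:background}
Let $\Sigma$ be the complement of $N\geq1$ points $p_1,\dots,p_N$ in a closed connected oriented surface, and let $\Gamma=\pi_1(\Sigma)$. We write $X$ for $\Sigma$ with a complex structure that extends across the $p_i$, and $\K$ for its canonical bundle. Near a puncture we use a coordinate $0<|z|<1$ and the cusp metric $g_0=|dz|^2/(|z|\log|z|)^2$.

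\subsection{Pseudo-hyperbolic geometry}
Let $E=\R^2\oplus\R^{n+1}$, with its form $\la\cdot,\cdot\ra$ of signature $(2,n+1)$ and its Euclidean norm $|\cdot|$. We work with the quadric $\Hn=\{\la x,x\ra=-1\}$ and with the group $G<\mathrm{O}(2,n+1)$ that preserves the orientation of positive definite planes. Congruence refers to $G$. The boundary $\partial\Hn$ is the set of isotropic rays, and we often confuse a ray with a vector spanning it. It is identified with $S^1\times S^n$, where
\[
\la(\theta,s),(\theta',s')\ra=\cos d(\theta,\theta')-\cos d(s,s').
\]
A \emph{loop} is the graph $L$ of a $1$-Lipschitz map $S^1\to S^n$ containing no two opposite rays. These are the semi-positive loops of \cite{LTW}. They are oriented by $S^1$, and $G$ acts on oriented loops. Products of points of a $1$-Lipschitz graph are non-positive, so a graph containing $\pm v$ lies in $v^\perp$. Hence a $1$-Lipschitz graph whose span contains a positive plane is a loop.

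The formula above has the following consequences for a loop $L$.
\begin{enumerate}[(L1)]
\item Distinct points $u,v\in L$ are orthogonal if and only if one of the two arcs between them is the light-like segment $[u,v]$ of non-negative combinations of $u$ and $v$. Maximal segments are called \emph{edges}. Each is the intersection of $L$ with an isotropic plane. A point lies on at most two edges, and is a \emph{vertex} if it lies on two.
\item An isotropic ray $u$ with $\la u,\cdot\ra\leq0$ on $L$ belongs to $L$. (Test against the point of $L$ with the same $\theta$.)
\item Pairwise orthogonal points lie in a common isotropic plane. Thus a loop covered by at most four light-like segments is a quadrilateral.
\end{enumerate}

\subsection{Complete maximal surfaces}
A space-like surface is maximal if its second fundamental form $\II$ is traceless. Let $\N$ be its complexified normal bundle and $Q$ the bilinear extension of $-\la\cdot,\cdot\ra$ to $\N$. In a conformal coordinate, write the induced metric as $g=A|dz|^2$. By the Codazzi equation $\II=\operatorname{Re}\beta$ for a holomorphic section $\beta=b\,dz^2$ of $\K^2\otimes\N$. We set
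\[
q=Q(\beta,\beta),\qquad \tau=|b|^2/A^2,\qquad \mu=|Q(b,b)|/A^2\leq\tau.
\]
The Gauss equation says that the curvature of $g$ is $K=\tau-1$. Every quadrilateral bounds a surface congruent to the flat \emph{Barbot surface}
\[
\sigma_0(x+iy)=\tfrac1{\sqrt2}\big(\sinh\sqrt2x,\ \sinh\sqrt2y,\ \cosh\sqrt2x,\ \cosh\sqrt2y,\ 0,\dots,0\big).
\]
With $w=x+iy$, it has $g=|dw|^2$ and $q=dw^4$.

\begin{teo}\label{thm:quoted}
\begin{enumerate}[(a)]
\item \emph{(\cite{LTW})} A complete maximal immersion is an embedding. Its image $S$ is bounded by a loop $L$, and $\overline S=S\cup L$ is a closed disc contained in the convex hull of $L$. Distinct points $x,y\in S$ satisfy $\la x,y\ra<-1$.
\item \emph{(\cite{LTW}, \cite{SST})} The map $S\mapsto L$ is a homeomorphism from the space of complete maximal surfaces, with smooth convergence on compact sets, onto the space of loops, with the Hausdorff topology. The surfaces through a given point with a given tangent plane form a compact set.
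\item \emph{(\cite{Cheng}, \cite[Theorems 5.1 and 5.3]{LT})} We have $K\leq0$. If $K$ vanishes at a point, then $S$ is a Barbot surface.
\item \emph{(\cite[Theorem 5.5]{LT})} For $v\in L$ the function $f_v=-\la v,\cdot\ra$ is positive on $S$, and $h_v=\log f_v$ satisfies $1\leq|\nabla h_v|^2\leq2$.
\end{enumerate}
\end{teo}

By (c), $\mu\leq\tau\leq1$, and in particular $g\geq|q|^{1/2}$. For $v\in L$ and $x\in S$ we have $v=f_vx-\nabla f_v+\nu$ with $\nu$ normal, and $-\la\nu,\nu\ra=|\nabla f_v|^2-f_v^2\leq f_v^2$. Since $\operatorname{Hess}f_v=f_vg-\la v,\II\ra$, the function $f_v$ is \emph{convex}. Moreover $\Delta_gh_v=2-|\nabla h_v|^2$, so $h_v$ is \emph{subharmonic}. The flow of $\nabla h_v/|\nabla h_v|^2$ identifies $S$ with $h_v^{-1}(0)\times\R$, so the level sets of $h_v$ are lines.

A \emph{frame} at $x\in S$ is an element $F(x)\in G$ whose first two columns span $T_xS$ and whose third column is $x$. As $\II$ is bounded, $F(x)^{-1}F(y)$ is bounded in terms of the intrinsic distance $d(x,y)$. We also have
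\begin{equation}\label{eq:frame}
f_v(x)\leq|F(x)^{-1}v|\leq2f_v(x)\quad(v\in L),\qquad\qquad \|F(x)\|\leq C_S|x|.
\end{equation}
The first estimate comes from the decomposition of $v$. For the second, apply the first to a basis of $\operatorname{span}L$, observe that $(\operatorname{span}L)^\perp$ is negative definite and everywhere normal to $S$, and use $\|F\|=\|F^{-1}\|$.

A \emph{complete equivariant maximal embedding} is an orientation-preserving diffeomorphism $\sigma$ from $\tilde\Sigma$ onto such a surface $S$, equivariant under a representation $\rho:\Gamma\to G$. To study its ends we use a classical fact.

\begin{lemma}[\cite{Huber}, {\cite[\S9]{Oss}}]\label{lem:huber}
An annular end with a complete non-positively curved metric of finite total curvature is conformally a punctured disc, on which the metric is $O(|z|^{-c})|dz|^2$ for some $c$.
\end{lemma}

\subsection{Filtered Higgs bundles}
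A \emph{filtered bundle} on $X$ is a holomorphic bundle, meromorphic at the punctures, whose local meromorphic sections are assigned an order at each puncture. We require that, for some local frame $(e_l)$ and real numbers $a_l$,
\[
\ord\Big(\sum u_le_l\Big)=\max_l\,(a_l+\text{order of pole of }u_l).
\]
Subbundles are meromorphic, and morphisms do not increase orders. The degree of a filtered line bundle is the degree on $X$ of the divisor of a meromorphic section, minus the sum of its orders at the punctures. In higher rank one takes determinants. A Hermitian metric is \emph{adapted} if, for all $\epsilon>0$, it agrees up to a factor $O(|z|^{-\epsilon})$ in both directions with the metric making the vectors $|z|^{a_l}e_l$ orthonormal.

A meromorphic Higgs field $\Phi$ is logarithmic if $\Phi(z\partial_z)$ does not increase orders. It is \emph{good} if, on a ramified cover near each puncture, the filtered Higgs bundle is a direct sum of pieces on which $\Phi$ is a scalar meromorphic form plus a logarithmic field. Polystability is defined as usual through invariant subbundles. A metric is \emph{harmonic} if $\nabla+\Phi+\Phi^*$ is flat, where $\nabla$ is the Chern connection.

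\begin{teo}[\cite{Sim}, \cite{BB}, \cite{Moc1}, {\cite[Theorem 1.1]{Moc2}}]\label{thm:KH}
A harmonic metric on a Higgs bundle over $X$ with meromorphic characteristic polynomial is adapted to a good polystable filtered Higgs bundle of degree zero. Conversely, every good polystable filtered Higgs bundle of degree zero has an adapted harmonic metric.
\end{teo}

The two-sided form of adaptedness used here is the norm estimate of \cite[\S21.3]{Moc1}. We also need a standard consequence of the Bochner formula.

\begin{lemma}\label{lem:bochner}
A morphism $T$ between filtered Higgs bundles with adapted harmonic metrics is parallel and commutes with $\Phi^*$.
\end{lemma}
\begin{proof}
The function $\log|T|$ is subharmonic (\cite[Lemma 4.1]{Sim}), and $|T|=O(|z|^{-\epsilon})$ for all $\epsilon>0$. So $\log|T|$ extends subharmonically across the punctures and is constant. Now $\Delta|T|^2$ is a positive multiple of $|\nabla T|^2+|[\Phi^*,T]|^2$.
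\end{proof}

Applying the lemma to the identity, we see that two adapted harmonic metrics differ by a parallel positive automorphism. Parallel endomorphisms commuting with $\Phi$ form a $*$-algebra. Hence these metrics form a complete totally geodesic submanifold of the space of Hermitian metrics on one fibre.

\section{Construction of the maximal surfaces}\label{sec:construction}

\subsection{Meromorphic data}
\begin{defi}\label{def:data}
Let $\N$ be a filtered bundle of rank $n$ on $X$, with a symmetric pairing $Q$ that is an isomorphism of filtered bundles $\N\cong\N^*$. Let $\beta=b\,dz^2$ be a section of $\K^2\otimes\N$, holomorphic on $X$ and meromorphic at the punctures. Let $m_i$ be the order of the pole of $q=Q(\beta,\beta)$ at $p_i$, with $m_i=-\infty$ if $q=0$, and let $k_i=\max(m_i-4,0)$. We call $(\N,Q,\beta)$ a \emph{meromorphic datum} if
\[
\ord_{p_i}(b)\leq2+k_i/2\qquad\text{for all }i.
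\]
It is \emph{stable} if every non-zero subbundle orthogonal to $\beta$ has negative degree. It is \emph{polystable} if it is the orthogonal sum of a stable datum and of the filtered bundle defined by a flat Euclidean bundle, either of which may have rank zero. If $\chi(\Sigma)\geq0$ we also require $\beta\neq0$.
\end{defi}

Following \cite{CTT}, we associate to $(\N,Q,\beta)$ the bundle $\E=\K\oplus\Oo\oplus\K^{-1}\oplus\N$ with the Higgs field
\[
\Phi(\partial_z):\qquad dz\mapsto1\mapsto\partial_z\mapsto\tfrac12b,\qquad \nu\mapsto\tfrac12Q(b,\nu)\,dz\quad(\nu\in\N).
\]
Its non-zero eigenvalues are the fourth roots of $q/4$. We filter $\E$ by setting $\ord(1)=0$ and $\ord(\partial_z)=-\ord(dz)=1+k_i/4$. Then $\deg\E=0$ and $\deg\K^{-1}=\chi(\Sigma)-\sum k_i/4$. The field $\Phi$ is skew for the symmetric form $B$ given by the duality on $\K\oplus\K^{-1}$, by $-1$ on $\Oo$ and by $-Q$ on $\N$. The automorphism $\iota=\operatorname{diag}(i,1,-i,-1)$ preserves $B$ and conjugates $\Phi$ to $-i\Phi$. Call a metric \emph{compatible} if $\iota$ and $B:\E\to\E^*$ are isometries.

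Compatible harmonic metrics are equivalent to equivariant conformal maximal immersions with second fundamental form $\operatorname{Re}\beta$. We recall this local dictionary from \cite{CTT}. Given $\sigma$, the identifications $dz=2\sigma_{\bar z}/A$, $1=\sigma$ and $\partial_z=\sigma_z$ turn the trivial connection on $E\otimes\C$ into $\nabla+\Phi+\Phi^*$. Conversely, a compatible metric has the form $B(\cdot,\kappa\,\cdot)$ for an antilinear involution $\kappa$. Changing the sign of $\kappa$ on $\Oo\oplus\N$ gives a flat real structure, on whose real points $B$ has signature $(2,n+1)$. The real section $1$ is then the immersion, and $A=2|\partial_z|^2$.

\subsection{Asymptotic estimates}
The next two statements are explicit forms of the main estimates of Simpson and Mochizuki. We prove them directly, since we need uniform constants. By the Ricci equation the curvature of $\N$ is
\[
R^{\N}(\partial_z,\partial_{\bar z})=\tfrac1{2A}\big(Q(b,\cdot)\bar b-Q(\bar b,\cdot)b\big).
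\]
On a complete surface this gives
\begin{equation}\label{eq:curv}
|K|+|R^{\N}|_g\leq1-\tau+C\sqrt{\tau^2-\mu^2}\leq C'\sqrt{1-\mu}.
\end{equation}
Since $b$ is holomorphic, it also gives $\Delta\log|b|^2\geq2A(\tau-\mu^2/\tau)$ where $b\neq0$; here $\Delta$ is the Euclidean Laplacian. Together with the Gauss equation we obtain
\begin{equation}\label{eq:pde}
\Delta\log A=2A(1-\tau),\qquad\Delta\log(A^3\tau)\geq2A(1-\mu).
\end{equation}

\begin{lemma}\label{lem:disc}
There is a universal constant $C$ such that, for every disc $\{|z|<r\}$ conformally immersed in a complete maximal surface:
\begin{enumerate}[(a)]
\item $A(0)\leq C\big(r^{-2}+\sup|q/dz^4|^{1/2}\big)$;
\item if $q=dz^4$ and $r\geq1$, then $1-\mu(0)\leq Ce^{-r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $r=1$ and that the immersion extends to the closed disc. Let $A'=A\max(1,2\tau)^{1/3}$, so that $A\leq A'\leq2A$. Consider a maximum point of $(1-|z|^2)^2A'$. If $\mu\geq1/2$ there, then $A^2\leq2|q/dz^4|$. Otherwise, by \eqref{eq:pde}, whichever of $\log A$ and $\frac13\log(2A^3\tau)$ equals $\log A'$ at that point has Laplacian at least $A/3$. The second derivative test gives $A/3\leq8(1-|z|^2)^{-2}$. In both cases the maximum has the required bound.

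(b) Now $A^{-2}=\mu\leq\tau\leq1$. So $\psi=\log(A^3\tau)$ satisfies $0\leq\log A\leq\psi\leq3\log A$, and $\Delta\psi\geq2(A-A^{-1})\geq\frac43\psi$. By (a), $\psi$ is universally bounded on $\{|z|\leq r-\frac12\}$. Comparison with the Bessel function $I_0(2|z|/\sqrt3)$ yields $\psi(0)\leq Ce^{-r}$. Finally $1-\mu\leq2\psi$.
\end{proof}

We call a disc as in (b) a \emph{flat disc} of radius $r$.

\begin{prop}\label{prop:est}
Suppose that an end of a complete equivariant maximal embedding is conformally $\{0<|z|<1\}$, and that $q=\varphi z^{-4-k}dz^4$ there, with $k\geq0$. Assume that $\varphi$ is bounded, and bounded away from zero if $k>0$. Then on $\{|z|\leq\frac12\}$
\[
g\leq C(g_0+|q|^{1/2}),\qquad(|K|+|R^{\N}|_g)\,g\leq Cg_0,
\]
where $C$ depends only on $k$ and the bounds on $\varphi$. In particular the end has finite total curvature.
\end{prop}
\begin{proof}
Let $\zeta=-\log z$ and $s=\operatorname{Re}\zeta$. Then $g_0=s^{-2}|d\zeta|^2$ and $q=\varphi e^{k\zeta}d\zeta^4$. By Lemma \ref{lem:disc}(a) we may assume that $s$ is large.

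If $k>0$, the point $\zeta$ is the centre of a flat disc of radius $r\asymp e^{ks/4}$. By Lemma \ref{lem:disc} and \eqref{eq:curv}, we have $g\leq C|q|^{1/2}$, and the curvature term is at most $Cr^2e^{-r/2}|d\zeta|^2\leq Cg_0$.

If $k=0$, let $\varphi_0$ be the value of $\varphi$ at the puncture. On the disc $D$ of radius $s/2$ about $\zeta$ we have $|\varphi-\varphi_0|\leq Ce^{-s/2}$. Fix a large constant $c$. If $|\varphi_0|\leq cs^{-4}$, then Lemma \ref{lem:disc}(a) on $D$ gives $g\leq Cg_0$, which implies both estimates. Otherwise $|\varphi-\varphi_0|\leq|\varphi_0|/2$ on $D$, so $\zeta$ is the centre of a flat disc of radius $r\asymp s|\varphi_0|^{1/4}$, with $r\geq1$. Then $g\leq C|q|^{1/2}\leq Cr^2g_0$, and the curvature term is at most $Cr^2e^{-r/2}g_0\leq Cg_0$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $g=A|dz|^2$ be a metric on $\{0<|z|\leq\frac12\}$ with $K\geq-1$. The following are equivalent:
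\begin{enumerate}[(i)]
\item $g$ is complete at $0$;
\item $\inf|z|^{2-\epsilon}A>0$ for every $\epsilon>0$;
\item $g\geq cg_0$, where $c=\min\big(1,\min_{|z|=1/2}g/g_0\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i), and extend $g$ to a complete metric on the punctured unit disc with curvature bounded below. Yau's Schwarz lemma (\cite{Yau}) bounds it below by a multiple of $g_0$, which gives (ii).

Assume (ii). The density $A_\epsilon=\epsilon^2/(|z|\sinh(\epsilon\log|z|))^2$ has curvature $-1$ and increases to that of $g_0$ as $\epsilon\to0$. The function $\log(A/cA_\epsilon)$ is non-negative on $\{|z|=\frac12\}$ and tends to $+\infty$ at $0$. At a negative minimum its Laplacian would be at most $2(A-A_\epsilon)<0$. So it is non-negative, and (iii) follows. Clearly (iii) implies (i).
\end{proof}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorem A]
The first assertion follows from Lemma \ref{lem:huber}, the inequality $|q|^{1/2}\leq g$ and Proposition \ref{prop:est}. With Lemma \ref{lem:complete}, the same facts show that on any end of finite total curvature
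\begin{equation}\label{eq:metric}
g\asymp g_0+|q|^{1/2}.
\end{equation}

\emph{From the surface to the datum.} Theorem \ref{thm:KH} makes the harmonic bundle $\E$ of $\sigma$ a polystable filtered Higgs bundle. Its four summands are orthogonal, so it splits as a filtered bundle, and $Q$ identifies $\N$ with its dual. By \eqref{eq:metric} the filtration of $\K^{\pm1}$ is the one prescribed above, and $|b|\leq A$ gives the bound on $\ord(b)$.

Let $E_0$ be the span of $S$. The space $E_0^\perp$ defines a flat Euclidean summand of $\N$. Call its complement $\N_0$. A subbundle $V\subset\N_0$ orthogonal to $\beta$ is killed by $\Phi$. If $\deg V\geq0$, polystability makes $V$ a direct summand of $(\E,\Phi)$. By Lemma \ref{lem:bochner}, $V$ is then preserved by the flat connection. It is thus a constant subspace of $E_0\otimes\C$ orthogonal to $S$, so $V=0$. Hence $(\N_0,Q,\beta)$ is stable. If $\beta=0$, then $g$ is hyperbolic of finite area and $\chi(\Sigma)<0$.

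\emph{From the datum to the surface.} A flat summand carries its own metric, so we may assume that the datum is stable. If $q=0$, then $\chi(\Sigma)<0$. For $\beta=0$ this is an assumption. Otherwise $\beta$ spans a line bundle orthogonal to $\beta$, whose degree is negative and at least $\deg\K^{-2}=2\chi(\Sigma)$.

The field $\Phi$ is good. Indeed, it is logarithmic if $k_i=0$. If $k_i>0$, write $q=\alpha^4$ on a ramified cover. The sections $\alpha$, $1$, $\alpha^{-1}$ and $\beta/\alpha^2$ have order zero and a constant invertible Gram matrix for $B$. So their span and its orthogonal split the filtered bundle. On the span $\Phi$ is $\alpha$ times a constant diagonalisable matrix, and on the orthogonal it vanishes.

We claim that every proper non-zero subbundle $\F\subset\E$ invariant under $\Phi$ and $\iota$ has negative degree. It is the sum of its intersections with the four summands, and there are three cases.
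\begin{itemize}
\item If $\K^{-1}\not\subset\F$, then $\F$ lies in $\N$ and is orthogonal to $\beta$, so stability applies.
\item If $\K\subset\F$, then $\F^\perp$ is of the first kind, and $\deg\F=\deg\F^\perp$.
\item Otherwise $\F\cap\N$ contains $\beta$ and is orthogonal to it. Then $q=0$, and $\deg\F=\chi(\Sigma)+\deg(\F\cap\N)<0$.
\end{itemize}
A maximal destabilising Higgs subbundle would be $\iota$-invariant, so $\E$ is semistable. The sum of its stable Higgs subbundles of degree zero is also $\iota$-invariant, so it is all of $\E$. Thus $\E$ is polystable, and it has adapted harmonic metrics by Theorem \ref{thm:KH}.

Pull-back by $\iota$ and duality through $B$ generate a finite group of isometries of the space of these metrics. By Cartan's fixed point theorem one of them is compatible (for pairings alone, compare \cite[\S3]{LM}). It defines an equivariant maximal immersion with the given datum. Since $K\geq-1$ and $\ord(\partial_z)\geq1$, Lemma \ref{lem:complete} shows that the immersion is complete. It is therefore an embedding, and it has finite total curvature by the first assertion.

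\emph{Uniqueness.} Two embeddings with the same datum give compatible adapted harmonic metrics $h$ and $h'=h(s\,\cdot,\cdot)$ on $\E$. The positive automorphism $s$ is parallel, preserves $B$, and commutes with $\Phi$ and $\iota$. The same holds for $s^{1/2}$, which is an isometry from $h'$ to $h$ fixing the section $1$. So the embeddings are congruent.
\end{proof}

\section{The boundary at infinity}\label{sec:boundary}
Let $\sigma$ be a complete equivariant maximal embedding with image $S$ and boundary $L$. We identify $\Gamma$ with $\rho(\Gamma)$, and define the limit set $\Lambda\subset L$ as the accumulation set of an orbit in $S$. The equivalence in Theorem B is trivial if $S$ is flat, and is Moriani's theorem if $\Gamma$ is trivial. We exclude these two cases in this section. For now the total curvature may be infinite.

\subsection{The limit set and its gaps}
\begin{lemma}\label{lem:rank}
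Every sequence of distinct elements $\gamma_j\in\Gamma$ has a subsequence along which $\gamma_j/\|\gamma_j\|\to-\la\cdot,\xi^-\ra\xi^+$ with $\xi^\pm\in L$. In particular $\gamma_j\to\xi^+$ uniformly on compact subsets of $\overline S\setminus(\xi^-)^\perp$.
\end{lemma}
\begin{proof}
Let $T$ be a limit of $\gamma_j/\|\gamma_j\|$. Its adjoint $T^*$ is the limit of $\gamma_j^{-1}/\|\gamma_j\|$. The action on $S$ is proper, so $\|\gamma_j\|\to\infty$ and the images $P^+$ of $T$ and $P^-$ of $T^*$ are isotropic. Both maps send $\overline S$ into the closed cone over $L$. The span of $S$ contains a positive plane, so $T(S)$ spans $P^+$ and $T^*(S)$ spans $P^-$. If $T$ has rank one, the lemma follows.

Suppose that $T$ has rank two. Then $e^\pm=L\cap P^\pm$ are edges. For $u\in L\setminus e^+$ we have $T^*u\neq0$ and $\gamma_j^{-1}u\to T^*u\in e^-$. If $T^*u$ is interior to $e^-$, then $u\in\gamma_je^-$ for large $j$. So all such points $u$ are pairwise orthogonal, and lie in a single segment.

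Suppose instead that $T^*u$ is an endpoint $a$ of $e^-$. Take a linear form on $P^-$ that vanishes at $a$ and is negative on the rest of $e^-$. Its composition with $T^*$ is $\la v,\cdot\ra$ for some non-zero $v\in P^+$, and is non-positive on $L$. By (L2), $v\in e^+$. As $u\perp v$, the point $u$ lies on the second edge through $v$.

Thus $L$ is covered by four segments, and $S$ is flat by (L3). This was excluded.
\end{proof}

It follows that the orbit of any compact subset of $S$ accumulates exactly on $\Lambda$. Let $\gamma\in\Gamma$ be non-trivial, and let $\gamma_0$ be the product of the hyperbolic and unipotent factors in its Jordan decomposition. The sequence $\gamma_0^j/\|\gamma_0^j\|$ converges, and all limits of $\gamma^j/\|\gamma^j\|$ have the same image and kernel as its limit. So the points $\xi^\pm$ for the sequence $\gamma^j$ do not depend on the subsequence. We call them $\gamma^\pm$. They are eigenvectors of $\gamma$ with eigenvalues $\lambda^{\pm1}$, where $\lambda\geq1$ is the spectral radius. If $\la\gamma^+,\gamma^-\ra\neq0$, then $\|\gamma^j\|\asymp\lambda^j$, and the rank one property shows that $\lambda$ is simple and is the only eigenvalue of its modulus.

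Let $U$ be a closed annular neighbourhood of an end of $\Sigma$. Let $\tilde U\subset S$ be a component of its preimage, with stabiliser $\la\gamma\ra$. The line $\partial\tilde U$ converges to $\gamma^\pm$ at its two ends. The \emph{gap} $I$ of $\tilde U$ is the set of points of $L\setminus\{\gamma^\pm\}$ in the closure of $\tilde U$. Since $\overline S$ is a closed disc, $I$ is empty or is a component of $L\setminus\{\gamma^\pm\}$. It is non-empty if $\gamma^+\neq\gamma^-$, and $\tilde U\cup I$ is a neighbourhood of $I$ in $\overline S$. Hence distinct gaps are disjoint from each other and from $\Lambda$. Conversely, near a point of $L\setminus\Lambda$ the surface avoids the preimage of a compact core of $\Sigma$. So $L\setminus\Lambda$ is the union of the gaps.

Call $U$ \emph{thin} if $d(x_j,\gamma x_j)$ is bounded along some sequence $x_j\in\tilde U$ whose projection leaves every compact subset of $U$. A thin end has finite total curvature. Indeed, in the annulus $S/\la\gamma\ra$ the shortest essential loops through the $x_j$ are simple geodesic loops that exit the end. By Gauss--Bonnet, the total curvature between two disjoint ones is at least $-2\pi$.

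\begin{prop}\label{prop:tri}
\begin{enumerate}[(1)]
\item If $I$ is empty, then $U$ is thin.
\item If some point of $I$ is orthogonal to $\gamma^+$ or $\gamma^-$, then $U$ is thin, $\lambda>1$, and $\overline I$ consists of one or two light-like segments.
\item In the remaining case, $\la\gamma\ra$ acts properly and cocompactly on $\tilde U\cup I$, and $U$ is not thin.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Here $\gamma^+=\gamma^-=:\xi$, so $\lambda=1$ and $h_\xi$ descends to the annulus $S/\la\gamma\ra$. Its level sets there are circles, and it tends to $+\infty$ at one end and to $-\infty$ at the other. It tends to $+\infty$ near a point of $L$ not orthogonal to $\xi$, and such a point is not in the closure of $\tilde U$. So $h_\xi\to-\infty$ in $U$. The flow of $-\nabla f_\xi$ commutes with $\gamma$, takes $f_\xi$ to $0$, and does not increase distances because $f_\xi$ is convex. Hence $U$ is thin.

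(2) By (L1), $\overline I$ contains a light-like segment ending at an endpoint of $I$, say $\gamma^+$. Let $e=L\cap P$ be the edge containing it. As $\gamma$ fixes $\gamma^+$ and preserves the orientation of $L$, it preserves $e$ and both its endpoints. If $\lambda=1$, then $\gamma$ is the identity on $P$. So $\gamma x-x$ lies in $P^\perp$, where the form is non-positive. This contradicts $\la x,\gamma x\ra<-1$ for $x\in S$. Thus $\lambda>1$.

If $e$ does not contain $I$, it has an endpoint $u\in I$. This point is fixed by $\gamma$, so $u\perp\gamma^-$ by Lemma \ref{lem:rank}. The segment $[u,\gamma^-]$ cannot pass through $\gamma^+$, since the three eigenvalues would then be equal. Hence $\overline I=[\gamma^+,u]\cup[u,\gamma^-]$.

To prove thinness, write $E=P\oplus W\oplus P'$ with $P'$ isotropic and $W=(P\oplus P')^\perp$. Let $a_t\in G$ act on the summands by $\exp(t)$, $1$ and $\exp(-t)$. Along a sequence $t\to\infty$, the loops $a_t^{-1}L$ converge to a $1$-Lipschitz graph $L'$. It contains $e$ and the projection of $L\setminus e$ to $P'$. This projection spans $P'$, because $\operatorname{span}L$ contains a positive plane. So $L'$ is a loop, and $a_t^{-1}S$ converges to the maximal surface $S'$ that it bounds.

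Choose $y\in S'$ close to a point of $e\cap I$, and points $y_t\in a_t^{-1}S$ tending to $y$. Then $x_t=a_ty_t$ converges to the ray of the $P$-component of $y$, which lies in $I$. So $x_t$ lies in $\tilde U$ and its projection leaves every compact set. As $\gamma$ preserves $P$ and $P^\perp$, the elements $a_t^{-1}\gamma a_t$ are bounded. Hence $d(x_t,\gamma x_t)$ is bounded.

(3) Compact subsets of $\tilde U\cup I$ avoid $(\gamma^\pm)^\perp$, so the action is proper by Lemma \ref{lem:rank}. The quotient is a surface with two boundary circles whose interior is an open annulus, so it is compact. If $U$ were thin, we could therefore assume that $x_j\to\xi\in I$. For each $l$ the products $\la x_j,\gamma^lx_j\ra$ would be bounded, so $\xi\perp\gamma^l\xi$. Letting $l\to\infty$ gives $\xi\perp\gamma^+$, a contradiction.
\end{proof}

\subsection{Comparison with the Barbot surface}
The next lemma produces edges from flat sectors. It needs no rate of convergence to the flat model; subharmonicity of the functions $h_v$ is used instead.

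\begin{lemma}\label{lem:sector}
Let $\Theta\subset\R$ be an open interval, and let $\{w=re^{i\theta}:r>r_0,\ \theta\in\Theta\}$ be a sector in the universal cover of $\C^*$. Let $\sigma$ be a conformal immersion of this sector into $S$ such that $q/dw^4\to1$ as $r\to\infty$, uniformly on closed subsectors. Put $\Theta_j=\{\theta\in\Theta:|\theta-j\pi/2|<\pi/4\}$, and consider the integers $j$ for which $\Theta_j\neq\emptyset$. Then:
\begin{enumerate}[(a)]
\item all rays with $\theta\in\Theta_j$ converge to one point $v_j\in L$;
\item $[v_j,v_{j+1}]$ is an edge, contained in the closure of the image of the sector;
\item $v_{j-1}\neq v_{j+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:disc}(b), $\mu\to1$ on closed subsectors. By Theorem \ref{thm:quoted}(b) and (c), the maps $\sigma(w+\cdot)$ converge smoothly to $\sigma_0$ up to congruence. Along a ray, choose the frame $F$ formed by $\sigma$, the normalisations of $\sigma_x$, $\sigma_y$ and $\II(\partial_x,\partial_x)$, and a parallel frame of the rest of the normal bundle. Then $F^{-1}\partial_rF$ converges to the corresponding matrix for $\sigma_0$. Its eigenvalues are $\pm\sqrt2\cos\theta$, $\pm\sqrt2\sin\theta$, and $0$ with multiplicity $n-1$.

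We apply Perron's theorem on linear systems with convergent coefficients (\cite[Chapter X, \S11]{Hartman}) to $F^{-1}v$. It says that each $v\neq0$ has an \emph{exponent} $\lim r^{-1}\log|F^{-1}v|$, and that the vectors of exponent at most $c$ form a space whose dimension is the number of eigenvalues at most $c$. Let $s_1\geq s_2\geq\cdots$ be the singular values of $F$, which are also those of $F^{-1}$. The min-max principle bounds their growth rates above by the eigenvalues, and $|\det F|=1$ forces equality. So
\[
\log s_1=\sqrt2\max(|x|,|y|)+o(r),\qquad\log s_2=\sqrt2\min(|x|,|y|)+o(r),\qquad s_3\leq1.
\]
The errors are uniform on closed subsectors, because $\log s_i$ is Lipschitz in $w$.

Let $\Pi_i(w)$ be the span of the $i$ longest axes of the image of the unit ball under $F(w)$. Every unit vector $v$ satisfies
\begin{equation}\label{eq:axes}
\operatorname{dist}(v,\Pi_i)\leq s_{i+1}|F^{-1}v|.
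\end{equation}
In particular $\Pi_i$ moves by $O(s_{i+1}/s_i)$ when $w$ moves by at most $1$. Summing these exponentially small errors, we see that $\Pi_1$ converges to a line $\ell_j$ on closed subsectors of $\Theta_j$. Likewise $\Pi_2$ converges to a plane $P_j$ on closed subsectors of $j\pi/2<\theta<(j+1)\pi/2$. By \eqref{eq:axes}, along the corresponding rays $\ell_j$ is the line of smallest exponent and $P_j$ is the plane of negative exponents. Thus $P_j$ is isotropic and contains $\ell_j$ and $\ell_{j+1}$.

By \eqref{eq:frame} we have $|\sigma|\geq s_1/C_S$. Applying \eqref{eq:axes} to $\sigma/|\sigma|$ proves (a), with $v_j=L\cap\ell_j$. It also shows that a small closed sector around $\theta=j\pi/2+\pi/4$ accumulates on a connected subset of $L\cap P_j$. This subset contains $v_j$ and $v_{j+1}$.

For $v\in L$, the functions $h_v(tw)/t$ are subharmonic and locally uniformly Lipschitz. By \eqref{eq:frame} they converge, as $t\to\infty$, to $|w|$ times the exponent of $v$. This limit is therefore subharmonic. If $v_0=v_1$, it would equal $-\sqrt2\max(x,y)$ near $\theta=\pi/4$, which is not subharmonic. So consecutive points $v_j$ are distinct. If $v_{-1}=v_1$, this vector would lie in $P_{-1}$ and $P_0$ but not in $\ell_0$. The limit would then equal $-\sqrt2|y|$ near $\theta=0$, which is again impossible. This proves (c).

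Finally, if $v_j=u+u'$ with $u,u'$ in the cone over $L$, then $f_u\leq f_{v_j}$, so $u\in\ell_j$. Thus $v_j$ is not interior to an edge, and (b) follows.
\end{proof}

In the other direction we need a local version of \cite[Theorem 1.4.1]{Mor}.

\begin{lemma}\label{lem:flat}
Suppose that an arc of $L$ is made of four consecutive edges, with successive endpoints $v_{-2},\dots,v_2$. If $x_l\in S$ converges to a point $\xi\in[v_0,v_1]\setminus\{v_1\}$, then $\mu(x_l)\to1$.
\end{lemma}
\begin{proof}
Let $F_l$ be a frame at $x_l$. After extraction, $F_l^{-1}S$ converges to a surface with boundary $L'$, and the rays $F_l^{-1}v_i$ converge to points $v_i'\in L'$. It suffices to show that $L'$ is a quadrilateral.

Let $Z$ be the closed complementary arc, from $v_2$ to $v_{-2}$. No point of $Z$ is orthogonal to $\xi$. So \eqref{eq:frame} gives $|F_l^{-1}u|\to\infty$ uniformly for unit vectors $u\in Z$. The products of the normalised vectors $F_l^{-1}u/|F_l^{-1}u|$ thus tend to zero, and $F_l^{-1}Z$ converges to a light-like segment or a point. Hence $L'$ is a union of five possibly degenerate segments with endpoints $v_i'$.

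If $L'$ is not a quadrilateral, it is a pentagon, and its non-adjacent vertices are not orthogonal. For such a pair, the quotient $\la v_i,v_j\ra/(|F_l^{-1}v_i|\,|F_l^{-1}v_j|)$ has a non-zero limit. So $|F_l^{-1}v_i|\,|F_l^{-1}v_j|\asymp1$. The five non-adjacent pairs form a cycle of odd length, so every $|F_l^{-1}v_i|$ is bounded. This contradicts $v_2\in Z$.
\end{proof}

\subsection{Polygonal gaps}
\begin{proof}[Proof of Theorem B]
We go through the cases of Proposition \ref{prop:tri} for each end.

In cases (1) and (2) the end has finite total curvature and the gap is covered by at most two segments. Thinness and \eqref{eq:metric} give $m\leq4$. In case (2), $\gamma$ shifts the $\sqrt2$-Lipschitz function $h_{\gamma^+}$ by a non-zero constant. So $d(x,\gamma x)$ is bounded below, and \eqref{eq:metric} forces $m=4$. Conversely, if $m=4$, a multiple $w$ of $\log z$ identifies $\tilde U$ with a half-plane. This contains a sector, as in Lemma \ref{lem:sector}, around one of the directions $\pi/4+j\pi/2$. The closure of $\tilde U$ then contains an edge, so we are not in case (1).

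In case (3), suppose first that the end has finite total curvature. It is not thin, so $k=m-4>0$. A multiple $w$ of $z^{-k/4}$ satisfies the hypothesis of Lemma \ref{lem:sector} with $\Theta=\R$. We obtain edges $[v_j,v_{j+1}]$, $j\in\Z$, in the closure of $\tilde U$, and one of $\gamma^{\pm1}$ sends $v_j$ to $v_{j+k}$. No point of $I$ is orthogonal to $\gamma^\pm$, so these edges lie in $I$. By part (c) of the lemma they form a monotone path. It is invariant, so it covers $I$. Thus $I$ is a polygonal line with exactly $k$ orbits of vertices.

Suppose instead that $I$ is covered by finitely many $\Gamma$-orbits of segments. A segment meeting $I$ is contained in $I$, and an element of $\Gamma$ taking one such segment to another lies in $\la\gamma\ra$. By properness, $I$ is a locally finite bi-infinite chain of edges. Lemma \ref{lem:flat} and cocompactness show that $\mu\to1$ in $U$. So $|q|^{1/2}$ is a complete flat metric near the end. By Lemma \ref{lem:huber} applied to this metric, the end is a puncture and $q$ is meromorphic. Proposition \ref{prop:est} then gives finite total curvature.
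\end{proof}

\section{Parameterisation of wild maximal surfaces}\label{sec:para}
Let $\W_n(\Sigma)$ be the set of pairs $(\rho,L)$ arising from complete equivariant maximal embeddings of finite total curvature, modulo $G$. As in \cite{Twild}, its topology comes from convergence of representations and Hausdorff convergence of loops. Let $\M_n(\Sigma)$ be the set of pairs formed by a complex structure $J$ with punctures and a polystable meromorphic datum of rank $n$. These are taken modulo isomorphisms covering diffeomorphisms isotopic to the identity.

Two embeddings with the same $(\rho,L)$ have the same image. They differ by an orientation-preserving diffeomorphism of $\Sigma$ that acts trivially on $\Gamma$, and is therefore isotopic to the identity. So Theorem A gives a bijection
\[
\Psi:\M_n(\Sigma)\to\W_n(\Sigma).
\]
For $\mathbf k=(k_1,\dots,k_N)$ it restricts to a bijection between the subsets $\M_n(\Sigma,\mathbf k)$ and $\W_n(\Sigma,\mathbf k)$ with these $k_i$.

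\subsection{Parameterisation by meromorphic data}
A \emph{model} of a datum is any adapted metric on $\N$ for which $Q:\N\to\N^*$ is an isometry. It is not required to solve any equation. A model presents the datum as a triple $(J,\nabla,\beta)$, where $\nabla$ is a metric connection on a Euclidean bundle. We say that a sequence in $\M_n(\Sigma,\mathbf k)$ converges if its terms and its limit have models on a common Euclidean bundle such that:
\begin{itemize}
\item $(J_j,\nabla_j,\beta_j)\to(J,\nabla,\beta)$ smoothly on compact sets;
\item on a fixed neighbourhood of the punctures, $J_j=J$ and the curvature of $\nabla_j$ is at most $Cg_0$, with $C$ independent of $j$.
\end{itemize}
Closed sets are those that contain the limits of their sequences. This topology allows the filtrations to vary. For $n=1$ it is the usual topology on quadratic differentials. The next two propositions prove Theorem C(1).

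\begin{prop}\label{prop:cont}
The map $\Psi$ is continuous on $\M_n(\Sigma,\mathbf k)$.
\end{prop}
\begin{proof}
Take a convergent sequence of data, with embeddings $\sigma_j$ and metrics $g_j$. It suffices to find a subsequence along which $(\rho_j,L_j)$ has the expected limit. By the maximum principle, $z^{4+k_i}q_j$ converges uniformly near $p_i$. So the constants of Proposition \ref{prop:est} are uniform in $j$.

\emph{A limit surface.} Normalise $\sigma_j$ to have a fixed value and tangent plane at a base point. After extraction the images converge to a complete maximal surface $S'$. By Lemma \ref{lem:disc}(a), the metrics $g_j$ are locally uniformly bounded. So the $\sigma_j$ subconverge smoothly to a holomorphic map $\sigma':\tilde\Sigma\to S'$. It is not constant. Indeed $g_j\geq|q_j|^{1/2}$, and if $q=0$ then $\chi(\Sigma)<0$ and $g_j$ dominates the hyperbolic metric by \cite{Yau}. By Hurwitz's theorem $\sigma'$ is an immersion.

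Each $\rho_j(\gamma)$ takes a bounded frame to a bounded frame. So $\rho_j$ subconverges, and $\sigma'$ is equivariant under the limit. By Lemma \ref{lem:complete}(iii), $\sigma'$ is complete. Its quartic differential is $q$, so it has finite total curvature. It remains to show that its datum is the limit of the given sequence. Let $\E'$ and $\E$ be the Higgs bundles of these two data.

\emph{Limits of the isomorphisms.} The $j$-th Higgs bundle has two adapted metrics: the harmonic one, and the one obtained from it by using the given model on $\N$. Both have curvature at most $Cg_0$ near the punctures. With the first metric the bundles converge on compact sets to $\E'$, and with the second to $\E$. Let $s_j$ be the identity, seen as a map from the second Hermitian bundle to the first. It may degenerate, so we consider all its exterior powers.

Let $M_{l,j}$ be the maximum of $|\wedge^ls_j|$ outside the discs $\{|z|<\frac12\}$. On these discs the function $\log|\wedge^ls_j|-C'\log(-\log|z|)$ is subharmonic for a uniform $C'$, by the curvature bound. It is bounded above by $o(-\log|z|)$, hence by its maximum on $\{|z|=\frac12\}$. Therefore $\wedge^ls_j/M_{l,j}$ subconverges to a non-zero holomorphic map $T_l:\wedge^l\E\to\wedge^l\E'$ that grows at most like a power of $-\log|z|$. This is a morphism of filtered Higgs bundles commuting with $\iota$. Now give $\E$ a compatible harmonic metric. By Lemma \ref{lem:bochner}, $T_l$ is parallel and commutes with $\Phi^*$. In particular it vanishes nowhere.

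\emph{An isomorphism of the limits.} We use the classical construction of complete collineations. At each point, the $l$-th singular value of $s_j$ is comparable to $M_{l,j}/M_{l-1,j}$. After extraction, the ratios of consecutive terms $M_{l+1,j}M_{l-1,j}/M_{l,j}^2$ converge. Call $l$ a \emph{break} if the limit is zero, and count $0$ and $n+3$ as breaks. The singular value decomposition shows the following. At a break, $T_l$ has rank one and factors as
\[
\wedge^l\E\to\det(\E/V_l)\cong\det V_l',
\]
where $V_l\subset\E$ has corank $l$ and $V_l'\subset\E'$ has rank $l$. If $l'$ is the next break, the formula
\[
T_{l+1}(\omega\wedge v)=T_l(\omega)\wedge t_l(v),\qquad v\in V_l,
\]
defines an isomorphism $t_l:V_l/V_{l'}\to V'_{l'}/V'_l$. All these objects are determined by the maps $T_l$. So they are parallel and compatible with $\Phi$, $\Phi^*$ and $\iota$. Splitting both flags orthogonally, we assemble the $t_l$ into a parallel isomorphism $f:\E\to\E'$ commuting with $\Phi$ and $\iota$.

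Let $f^t$ be the transpose of $f$ with respect to the forms $B$. The automorphism $f^tf$ has a square root that is a polynomial in $f^tf$. Composing $f$ with the inverse of this root, we may assume that $f$ preserves $B$. Since $f$ commutes with $\Phi$, it then acts on $\K\oplus\Oo\oplus\K^{-1}$ by a single sign. So one of $\pm f$ restricts to an isomorphism of the data.
\end{proof}

\begin{prop}\label{prop:inverse}
The map $\Psi^{-1}$ is continuous on $\W_n(\Sigma,\mathbf k)$.
\end{prop}
\begin{proof}
Let $(\rho_j,L_j)\to(\rho,L)$. Then $S_j\to S$ by Theorem \ref{thm:quoted}(b). Choose points $x_j\in S_j$ converging in $S$.

Suppose that $\chi(\Sigma)<0$, and take uniformisations $u_j:S_j\to\mathbb D$ with $u_j(x_j)=0$. They subconverge to a holomorphic map $u:S\to\mathbb D$. The Fuchsian representations $u_j\rho_ju_j^{-1}$ then subconverge too. The limit $\rho_F$ is a point of the Teichm\"uller space of $\Sigma$, since that space is closed among representations. The map $u$ is equivariant, hence non-constant, hence injective by Hurwitz's theorem. It induces an injective holomorphic map $S/\Gamma\to\mathbb D/\rho_F(\Gamma)$ between punctured surfaces of the same type, which must be an isomorphism. So the conformal structures converge in Teichm\"uller space, and the conformal parametrisations $u_j^{-1}$ converge smoothly on compact sets.

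If $\chi(\Sigma)\geq0$, take instead $u_j:S_j\to\C$ with $u_j(x_j)=0$ and $|du_j(x_j)|=1$. By Koebe's distortion theorem they subconverge to an injective map from $S\cong\C$ to $\C$, and the same conclusion holds.

We can thus choose representatives $J_j\to J$, equal near the punctures, for which the embeddings converge smoothly on compact sets. Their normal bundles give convergent models. The curvature bound is Proposition \ref{prop:est}, with uniform constants as before.
\end{proof}

For $n=1$, orient the normal bundle and replace $G$ by $\SO_0(2,2)$. A datum is then a quadratic differential $\beta$, and $(\rho,L)$ encodes a globally hyperbolic maximal anti-de Sitter structure as in \cite{Twild}. In this case the pieces glue, which unites the holomorphic parameterisations of \cite{Treg} and \cite{Twild}.

\begin{cor}\label{cor:ads}
Let $\chi(\Sigma)<0$ and $d_1,\dots,d_N\geq2$. The vector bundle over Teichm\"uller space of quadratic differentials with poles of order at most $d_i$ is homeomorphic to the space of these anti-de Sitter pairs $(\rho,L)$ with $k_i\leq2d_i-4$.
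\end{cor}
\begin{proof}
In the two proofs above, the $k_i$ were fixed only to obtain uniform curvature bounds. These served to identify the limit datum and to check the convergence of models. Now the connection on $\N$ is trivial, and the datum of a limit surface is simply $\lim\beta_j$.
\end{proof}

\begin{proof}[Proof of Corollary D]
By \cite{Mor} and Theorem C(1), we must describe the polystable data of rank $2$ on $\C$ with $q$ a polynomial of degree $d=k-4$. The bundle $\N$ is the sum of its two isotropic line subbundles. Trivialise them by meromorphic frames $e_\pm$ with $Q(e_+,e_-)=\frac12$. Then $\beta=(b_+e_++b_-e_-)dz^2$ for polynomials $b_\pm$, and $q=b_+b_-dz^4$.

At infinity, $\beta/\sqrt q$ and a unit section orthogonal to it form a frame of order zero. So the filtration is determined, with $\ord(e_\pm)=d/2-\deg b_\pm$. Conversely, with this filtration every pair $(b_+,b_-)$ is a datum. The line orthogonal to $\beta$ is generated by $(b_+e_+-b_-e_-)/\gcd(b_+,b_-)$ and has degree $\deg\gcd(b_+,b_-)-d/2$. This is negative unless $b_+$ and $b_-$ are proportional, in which case a trivial line splits off. So every pair is polystable.

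Isomorphisms replace $(b_+,b_-)$ by $(cb_+,b_-/c)$ or exchange the two polynomials. Using affine changes of coordinate, we make both monic and make the roots of $b_+b_-$ sum to zero. What remains is the exchange and the rotations by $k$-th roots of unity.

The topology is that of the coefficients. Indeed, convergent coefficients give convergent data, using the fixed model $|e_\pm|^2=\frac12(1+|z|^2)^{\ord(e_\pm)}$. Conversely, for convergent data the zeros of $q$ stay in a compact set, and the divisors of $b_\pm$ converge by Hurwitz's theorem. So there is one component for each unordered pair $\{\deg b_+,\deg b_-\}$ with sum $d$, and it is a finite quotient of $\C^{d-1}$. There are $\lfloor d/2\rfloor+1=\lfloor k/2\rfloor-1$ such pairs.
\end{proof}

The component found in \cite{TW} is the one where one of the two polynomials is constant.

\subsection{Parameterisation by maximal representations}\label{sec:holonomy}
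Assume that $\chi(\Sigma)<0$. Fix a complete hyperbolic metric of finite area on $\Sigma$, and let $\Ss$ be the circle at infinity of $\tilde\Sigma$. We call $\rho:\Gamma\to G$ \emph{maximal} if there is an equivariant map $\phi:\Ss\to\partial\Hn$ whose $S^1$-component preserves the cyclic order, and such that $\la\phi(x),\phi(y)\ra<0$ for $x\neq y$. After dividing by $\pm1$, this is the characterisation of maximal Toledo invariant due to Burger, Iozzi and Wienhard (\cite[Theorem 8]{BIW}).

Let $a,b\in\partial\Hn$ satisfy $\la a,b\ra\leq0$ and $a\neq\pm b$. A \emph{filling} from $a$ to $b$ is a $1$-Lipschitz graph joining them over the positively oriented arc of $S^1$. Suppose that $\la a,b\ra=-1$, and let $\mathbb M=\{a,b\}^\perp\cong\R^{1,n}$. The Minkowski chart
\[
y\mapsto a+y+\tfrac12\la y,y\ra b
\]
identifies $\mathbb M$ conformally with $\{\la\cdot,b\ra<0\}\subset\partial\Hn$. It takes future-directed causal curves to oriented $1$-Lipschitz graphs, and its image misses the sphere $\{\theta\}\times S^n$ through $b$. Let $\delta\in G$ satisfy $\delta a=\lambda^{-1}a$ and $\delta b=\lambda b$ with $\lambda>0$, and put $R=\delta|_{\mathbb M}$. Then $\delta$ acts in the chart by $\lambda R$. We single out two kinds of $\delta$-invariant fillings.
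\begin{enumerate}[(F1)]
\item For an $R$-invariant future light-like ray $u\subset\mathbb M$, take $[a,u]\cup[u,b]$.
\item Suppose that $\lambda$ exceeds the spectral radius of $R$, and let $k\geq1$. Choose future light-like vectors $e_j\in\mathbb M$, $j\in\Z$, with $e_{j+k}=\lambda Re_j$ and no two consecutive ones proportional. Take the polygonal line with vertices $y_j=\sum_{i\leq j}e_i$.
\end{enumerate}
In (F2) the series converges geometrically, and $\la y_j,y_j\ra>0$. Since $y_{j+k}=\delta y_j$, the line runs from $a$ to $b$. It determines the sequence $(e_j)$ up to a shift of indices. Theorem C(2) is the following statement.

\begin{teo}\label{thm:holonomy}
A representation $\rho$ occurs in $\W_n(\Sigma)$ if and only if it is maximal, and it then occurs with all $m_i\leq5$. It determines $\Lambda$ up to a global sign. Choose the peripheral elements $\gamma_i$ so that the gaps run from $\gamma_i^-$ to $\gamma_i^+$. The loops $L\supset\Lambda$ with $(\rho,L)\in\W_n(\Sigma)$ correspond bijectively to the following choices, made independently for each $i$:
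\begin{itemize}
\item if $\gamma_i^-=\gamma_i^+$, the empty gap, and then $m_i\leq3$;
\item if $\gamma_i^\pm$ are distinct and orthogonal, the segment between them, and then $m_i=4$;
\item otherwise, a filling of type \emph{(F1)}, with $m_i=4$, or of type \emph{(F2)}, with $m_i=k+4$.
\end{itemize}
\end{teo}
\begin{proof}
\emph{Step 1: the holonomy is maximal.} Let $\sigma$ be any complete equivariant maximal embedding. It is not flat, since $\Gamma$ is a non-abelian free group. Each cusp $c\in\Ss$ corresponds to a lifted end. Choose generators $\gamma_c$ of the stabilisers equivariantly, and put $\phi(c)=\gamma_c^+$. Disjoint half-horocycles converge to the cusps $c$ in $\tilde\Sigma$, and their images converge to the points $\phi(c)$ in $\overline S$. So $\phi$ weakly preserves the cyclic order.

Suppose that $\phi(c)\perp\phi(c')$ for some $c\neq c'$. By (L1), $\phi$ takes pairwise orthogonal values on an open interval of $\Ss$. Any two cusps can be moved into this interval, so all values of $\phi$ are pairwise orthogonal. Then $\Gamma$ preserves a point or an edge of $L$, and so fixes a point $v\in L$. Its commutator subgroup acts freely and properly on the line $h_v^{-1}(0)$, which is absurd.

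Thus $\phi$ is strictly monotone, and its inverse extends to a continuous, monotone, equivariant map $\pi:L\to\Ss$ of degree one. Points in different fibres are not orthogonal, since both arcs between them contain several points $\phi(c)$. Taking the initial point of each fibre shows that $\rho$ is maximal.

The fixed points $\gamma_c^\pm$ lie over $c$. For $c'\neq c$, the points $\gamma_c^{\pm j}\phi(c')$ converge to $\gamma_c^\pm$ by Lemma \ref{lem:rank}, and to the two ends of $\pi^{-1}(c)$ by monotonicity. A gap contains no point $\phi(c')$. Hence the gap at $c$ is the interior of $\pi^{-1}(c)$. Lemma \ref{lem:rank} also shows that $\Lambda$ is the closure of the set of points $\phi(c)$. Their lines depend only on $\rho$, and their products are negative. So $\rho$ determines $\Lambda$ up to sign.

\emph{Step 2: a converse.} Let $\rho$ be discrete and faithful. Let $L$ be an invariant loop with a continuous, monotone, equivariant map $\pi:L\to\Ss$ of degree one. The maximal surface $S$ bounded by $L$ is invariant. The action on $S$ is proper because $\rho$ is discrete, and free because $\Gamma$ has no torsion.

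Apply Step 1 to the punctured surface $\Sigma'=S/\Gamma$. We get a map $\phi'$ on the cusps of its circle $\Ss'$. The composition $\pi\circ\phi'$ is equivariant and weakly monotone, and has dense image. If it were constant on an interval it would be constant, by the argument of Step 1. So it extends to an equivariant orientation-preserving homeomorphism $\Ss'\to\Ss$. By the Fenchel--Nielsen theorem, this is induced by a diffeomorphism $\Sigma'\to\Sigma$. Thus $(\rho,L)$ comes from a complete equivariant maximal embedding of $\tilde\Sigma$, whose gaps are the interiors of the fibres of $\pi$ over the cusps.

\emph{Step 3: existence.} Let $\rho$ be maximal, with map $\phi$. The image of $\phi$ lies in a $1$-Lipschitz graph, so the one-sided limits $\phi^\pm(x)$ exist. The representation is faithful because $\phi$ is injective. It is also discrete. Indeed, given distinct $\gamma_j$, after extraction there are $x\neq y$ such that $\gamma_jx$ and $\gamma_jy$ tend to the same point from the same side. Then $\rho(\gamma_j)\phi(x)$ and $\rho(\gamma_j)\phi(y)$ have the same limit, so $\rho(\gamma_j)$ is unbounded.

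The set $Z$ of all points $\phi^\pm(x)$ is a $1$-Lipschitz graph over a closed subset of $S^1$. The complementary intervals correspond to the jumps of $\phi$. Three values of $\phi$ at points of continuity span a space of signature $(2,1)$, so $\operatorname{span}Z$ contains a positive plane.

For one $x$ in each orbit of jumps, we choose a filling from $a=\phi^-(x)$ to $b=\phi^+(x)$ invariant under the stabiliser $\la\delta\ra$ of $x$, which may be trivial. If $a\perp b$, take $[a,b]$. This segment lies over the correct arc, since otherwise it would contain $Z$. If $\la a,b\ra<0$ and $R$ preserves a future light-like ray, use (F1). Otherwise, by Brouwer's theorem, $R$ fixes a vector inside the future cone, so it lies in a compact group. Then $\lambda\neq1$ by discreteness, and we may assume $\lambda>1$ after inverting $\delta$. Use (F2) with $k=1$ and $e_j=(\lambda R)^je_0$.

The union of $Z$ and of all translates of these fillings is an invariant loop, and it collapses onto $\Ss$. By Step 2 and Theorem B, it defines a point of $\W_n(\Sigma)$ with all $m_i\leq5$.

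\emph{Step 4: all gaps.} Let $(\rho,L)\in\W_n(\Sigma)$. Replace its gaps equivariantly by any fillings in the list. The result is again an invariant loop collapsing onto $\Ss$, so it defines a point of $\W_n(\Sigma)$ by Step 2 and Theorem B. The latter also gives the pole orders.

Conversely, every gap of $L$ is in the list. By Step 1 it is empty if $\gamma^-=\gamma^+$, and is a segment if $\gamma^\pm$ are distinct and orthogonal. Otherwise $\lambda$ exceeds the spectral radius of $R$, as noted after Lemma \ref{lem:rank}. In case (2) of Proposition \ref{prop:tri} the gap has one vertex, which is fixed and orthogonal to $\gamma^\pm$. This is type (F1). In case (3) the gap lies in the Minkowski chart and is an invariant future-directed light-like polygonal line issuing from $0$. Its edge vectors exhibit it as type (F2).
\end{proof}

\begin{remark*}
For $n=1$ and $\rho$ with values in $\SO_0(2,2)$, the plane $\mathbb M$ has two future light-like rays, both invariant. In (F2) the vectors $e_j$ alternate between them, so $k$ is even. The two null coordinates of the points $y_j$ give two increasing sequences, invariant under the left and right peripheral holonomies. These are the ideal vertices of two crowns with $k/2$ cusps each, which is the description in \cite[Theorem C]{Twild}.

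For $n=2$, take the holonomy in $\SO_0(2,1)$ of a hyperbolic surface with geodesic boundary, and twist it by a character into $\SO(2)$ that is non-trivial on a boundary curve. The result is maximal, and the corresponding $R$ is a rotation with no invariant light-like ray. Every surface of finite total curvature with this holonomy has a pole of order at least $5$ there. So the bound in Theorem \ref{thm:holonomy} is sharp.
\end{remark*}

\end{document}
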